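\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\IP}{\{\mathbf{I}-\mathbf{P}\}}
\newcommand{\wv}{\langle v\rangle}
\newcommand{\Gg}{\Gamma_{\rm gain}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rk}{\operatorname{rank}}
\allowdisplaybreaks

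\begin{document}

\title[Time-periodic solutions of the forced Boltzmann equation]
{A short proof of existence and stability of time-periodic solutions to the forced Boltzmann equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Duan and Ni proved that the hard-sphere Boltzmann equation in $\R^3$ has an asymptotically stable time-periodic solution whenever the external force is time-periodic and small in $\mathcal C(\R;\dot B^{-3/2}_{2,\infty}\cap\dot H^N)$, $N\geq4$. We give a short, self-contained proof. It rests on one linear and one bilinear estimate, both valid for a general time-dependent frequency envelope. One choice of envelope gives global existence, and another gives all the decay rates. No spectral analysis or nonlinear energy hierarchy is needed. The argument also covers $N=3$, perturbations in $L^1$ and decay in $\dot H^1$, with no loss of derivatives.
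\end{abstract}

\maketitle

\section{Introduction}

A dilute gas of hard spheres that fills $\R^3$ and is subject to a prescribed force $E=E(t,x)$ has a density $F(t,x,v)\geq0$ governed by the Boltzmann equation
\begin{equation}\label{B}
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F).
\end{equation}
Here
\[
Q(F,G)=\int_{\R^3}\!\int_{\mathbb S^2}B\,\big(F(v')G(v_*')-F(v)G(v_*)\big)\dd\omega\dd v_*,\qquad B=|(v-v_*)\cdot\omega|,
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. When $E$ has period $T$ in time, one asks whether \eqref{B} has a solution with that period, and whether this solution attracts its neighbours.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and write $F=M+\sqrt Mf$. Put
\[
\Gamma(h,g)=\frac{Q(\sqrt Mh,\sqrt Mg)+Q(\sqrt Mg,\sqrt Mh)}{2\sqrt M},\qquad \CL f=-2\Gamma(\sqrt M,f).
\]
Then \eqref{B} becomes
\begin{equation}\label{eq}
\partial_tf+Af=Rf+\Gamma(f,f)+E\cdot v\sqrt M,\qquad
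A=v\cdot\nabla_x+\CL,\quad R=E\cdot\Big(\frac v2-\nabla_v\Big).
\end{equation}
As usual, $\bP$ is the orthogonal projection of $L^2_v$ onto $\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt M$.

Without a force, the theory near $M$ was built on spectral analysis by Ukai \cite{U74} and Ellis--Pinsky \cite{EP}, on compensating functions by Kawashima \cite{K}, and on energy methods by Guo \cite{G02,G04} and Liu--Yang--Yu \cite{LYY}. Time-periodic source terms were treated by Ukai \cite{U06} and Ukai--Yang \cite{UY}. In dimension three these works need a zero-average condition, which Duan--Lei--Ni \cite{DLN} removed. For a time-periodic force, Duan--Ukai--Yang--Zhao \cite{DUYZ} settled dimensions $d\geq5$. Dimension three was settled by Duan and Ni \cite{DN}, who used Serrin's method \cite{S} and the space $\dot B^{1/2}_{2,\infty}$ employed by Deguchi \cite{De} for compressible fluids. Related schemes have since been applied to soft potentials with a source \cite{LLZZ}, to the Vlasov--Poisson--Boltzmann system \cite{DNY} and to the Fokker--Planck equation \cite{DLNZ}. These three papers use frequency-localized energy estimates, and the last two obtain decay for perturbations in $L^p$ with $p>3/2$. Our aim is a simpler proof of the whole theorem of \cite{DN}.

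We keep the norm of \cite{DN},
\[
\|f\|_{\CE^{s,N}}=\|f\|_{L^2_v(\dot B^s_{2,\infty}\cap\dot H^N)}+\|\wv f\|_{L^2_v(\dot H^1\cap\dot H^{N-1})}+\|\IP f\|_{L^2_{x,v}}
+\!\!\sum_{\substack{|\beta|\geq1\\|\alpha|+|\beta|\leq N}}\!\!\|\partial_x^\alpha\partial_v^\beta\IP f\|_{L^2_{x,v}}.
\]
The force always lies in $\mathcal C(\R;\dot B^{-3/2}_{2,\infty}\cap\dot H^N)$, and $\|E\|_*=\sup_t\|E(t)\|_{\dot B^{-3/2}_{2,\infty}\cap\dot H^N}$. A \emph{solution} of \eqref{eq} is a distributional solution that is locally bounded in time with values in $\CE^{1/2,N}$. The first two theorems concern the Cauchy problem and do not require periodicity.

\begin{thm}\label{T1}
Let $N\geq3$ be an integer. There are $\delta_0,C_0>0$, depending only on $N$, such that if
\begin{equation}\label{small}
\|f_0\|_{\CE^{1/2,N}}+\|E\|_*\leq\delta_0,
\end{equation}
then \eqref{eq} has a unique solution on $[0,\infty)$ with $f(0)=f_0$. It belongs to $\mathcal C([0,\infty);\CE^{1/2,N})$, and
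\[
\sup_{t\geq0}\|f(t)\|_{\CE^{1/2,N}}\leq C_0\big(\|f_0\|_{\CE^{1/2,N}}+\|E\|_*\big).
\]
If $M+\sqrt Mf_0\geq0$, then $M+\sqrt Mf\geq0$.
\end{thm}

\begin{thm}\label{T2}
Let $f^{(1)},f^{(2)}$ be two solutions given by Theorem \ref{T1} for the same force, and let $g=f^{(1)}-f^{(2)}$. Suppose that $g(0)\in L^2_v(\dot B^{s_0}_{2,\infty})$ with $-\frac32\leq s_0\leq\frac12$. Then, for $t\geq0$ and $s_0<s\leq1$,
\begin{align*}
\|g(t)\|_{L^2_v(\dot H^s)}&\leq\frac{C_1}{s-s_0}(1+t)^{-\frac{s-s_0}2}\|g(0)\|_{\CE^{s_0,N}},\\
\|g(t)\|_{\CE^{1,N}}&\leq C_1(1+t)^{-\frac{1-s_0}2}\|g(0)\|_{\CE^{s_0,N}},
\end{align*}
where $C_1$ depends only on $N$.
\end{thm}

The main theorem is the following.

\begin{thm}\label{T3}
Let $N\geq3$ be an integer. There are $\delta,C_2,C_3>0$, depending only on $N$, such that the following holds for every force of period $T>0$ with $\|E\|_*\leq\delta$.
\begin{itemize}
\item \textup{(Existence)} Equation \eqref{eq} has exactly one $T$-periodic solution $f_T$ with
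\[
\sup_{t\in\R}\|f_T(t)\|_{\CE^{1/2,N}}\leq C_2\delta .
\]
It is continuous in $\CE^{1/2,N}$, and $M+\sqrt Mf_T\geq0$.
\item \textup{(Stability)} Let $\|f_0\|_{\CE^{1/2,N}}\leq\delta$ and $M+\sqrt Mf_0\geq0$. There is a unique global solution $f$ with $f(0)=f_0$. It is continuous and bounded by $C_2\delta$ in $\CE^{1/2,N}$, and $M+\sqrt Mf\geq0$. If $f_0-f_T(0)\in L^2_v(L^p)$ with $1\leq p\leq2$, and $s_0=-3(\frac1p-\frac12)$, then
\begin{equation}\label{decay}
\|(f-f_T)(t)\|_{L^2_v(\dot H^s)}\leq\frac{C_3}{s-s_0}(1+t)^{-\frac s2-\frac32(\frac1p-\frac12)}\|f_0-f_T(0)\|_{\CE^{s_0,n}}
\end{equation}
for all $t\geq0$, $s_0<s\leq1$ and integers $3\leq n\leq N$.
\end{itemize}
\end{thm}

\begin{rem}
For $N\geq4$, the choice $n=N-1$ gives \cite[Theorem 1.3]{DN}. Indeed, $L^p\cap\dot H^N\hookrightarrow\dot B^{s_0}_{2,\infty}\cap\dot H^{N-1}$, and the $\CE^{1/2,N}$ norm controls $\nabla_vf$ in $L^2_v(\dot H^1\cap\dot H^{N-1})$. The cases $N=3$, $p=1$ and $s=1$ are not covered there. Theorem \ref{T1} is \cite[Theorem 1.1]{DN}. Theorem \ref{T2} and Remark \ref{endpoint}, used with $N-1$ in place of $N$, contain \cite[Theorem 1.2]{DN}.
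\end{rem}

\begin{rem}
If $E$ does not depend on $t$, every time translate of $f_T$ is a periodic solution with the same bound. By uniqueness $f_T$ is stationary, so the stationary result of \cite{DN} follows too.
\end{rem}

We now describe the proof. In \cite{DN}, low frequencies are handled by spectral bounds from \cite{DLN} and by Besov duality. Higher norms are handled by a hierarchy of nonlinear energy inequalities for $f$, and then by a second hierarchy, one derivative lower, for the difference of two solutions. The decay is closed separately for $s<\frac12$, $s=\frac12$ and $s>\frac12$. Three observations let us avoid these steps.

First, we subtract from $f$ only the \emph{low-frequency} fluid part. The linear equation is fully coercive on the remainder, so a single energy inequality controls all its derivatives and weights.

Second, we measure the dissipation on time intervals of unit length and keep $R$ in the linear operator. The linear solution map then recovers the velocity weight that $\Gamma$ loses, and no derivative is lost. Hence \eqref{eq} is solved globally by a contraction in the top norm, with no nonlinear local theory or continuation argument.

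Third, the linear and bilinear estimates use only a few numerical properties of the assumed size $m_j(t)$ of the $j$-th dyadic block. The profile $2^{-j/2}$ of $1/|x|$ has these properties, and this gives Theorem \ref{T1}. An explicit decaying profile has them as well, and this gives Theorem \ref{T2} with no further estimate on the equation.

Several ingredients are borrowed. The function spaces and the final use of Serrin's method follow \cite{De,DN}. The fact that a microscopic source gains a factor $|\xi|$ at low frequency is classical, and is central in \cite{DLN,DN}. We derive it from a corrector of Chapman--Enskog type. Lemma \ref{hypo} is a form of Kawashima's compensating function \cite{K}. Lemma \ref{coll} and the induction on velocity derivatives are close to Guo \cite{G02}. The envelopes are a time-dependent variant of Tao's frequency envelopes \cite{T}, and the fixed-point scheme is the one familiar from the Navier--Stokes equations with non-decaying forces, as in Yamazaki \cite{Y}. No result of \cite{DN,DLN} is used.

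Section 2 collects the tools. Section 3 contains the two estimates and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections 4 and 5.

\section{Preliminaries}

\subsection{Notations}
Constants $c,C$ and those implicit in $\lesssim$, $\sim$ depend only on $N$ unless stated otherwise. We assume $\|E\|_*\leq\delta_0\leq1$ and decrease $\delta_0$ finitely many times. The inner product and norm of $L^2_v$ are $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$. Those of $L^2_{x,v}$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The collision frequency $\nu=2\pi|\cdot|*M$ satisfies $\nu\sim\wv$, and its derivatives of positive order are bounded. We set
\[
|f|_\pm=|\nu^{\pm1/2}f|_2,\qquad\|f\|_\pm=\|\nu^{\pm1/2}f\|,
\]
and write $L^2_\pm$ for the space with norm $\|\cdot\|_\pm$.

Let $\CZ$ consist of the operators $\partial_x^\alpha\partial_v^\beta$ with $|\alpha|+|\beta|\leq N$, which are given rank $|\beta|$, and the operators $\wv\partial_x^\alpha$ with $1\leq|\alpha|\leq N-1$, which are given rank $1$. Define
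\[
\|w\|_Y^2=\sum_{Z\in\CZ}\|Zw\|^2,\qquad\|w\|_{Y_\pm}^2=\sum_{Z\in\CZ}\|Zw\|_\pm^2.
\]
We use two product rules in $x$. For integers $k,l\geq0$ with $k+l\geq2$,
\begin{equation}\label{prod}
\|ab\|_{L^2}\lesssim\|a\|_{H^k}\|b\|_{H^l},\qquad
\|ab\|_{\dot H^1\cap\dot H^{N-1}}\lesssim\|a\|_{\dot H^1\cap\dot H^{N-1}}\|b\|_{\dot H^1\cap\dot H^{N-1}}.
\end{equation}
They follow from H\"older's inequality, $\dot H^1\cap\dot H^2\hookrightarrow L^\infty$ and $H^1\hookrightarrow L^4$, applied to each term of the Leibniz formula. They therefore hold for Hilbert-valued functions too.

\subsection{The frequency decomposition}
For $j<0$, let $\Delta_j$ be the Fourier projection in $x$ onto $\{2^j\leq|\xi|<2^{j+1}\}$. Let $\Delta_0$ be the projection onto $\{|\xi|\geq1\}$. Homogeneous spaces are realized so that $f=\sum_{j\leq0}\Delta_jf$. Plancherel's theorem gives Bernstein's inequalities, also for Hilbert-valued functions:
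\[
\|\Delta_ja\|_{L^\infty}\lesssim2^{3j/2}\|\Delta_ja\|_{L^2},\qquad\|\Delta_ja\|_{L^2}\lesssim2^{3j/2}\|a\|_{L^1}\qquad(j<0).
\]
The size of the force enters only through
\begin{equation}\label{Ebd}
\|E\|_{H^N}\lesssim\|E\|_*,\qquad\|\widehat E\|_{L^2(|\xi|\leq r)}\lesssim r^{3/2}\|E\|_*\quad(r>0).
\end{equation}

Our basic splitting and the associated norm are
\[
\Pi=\bP(1-\Delta_0),\qquad f^\perp=f-\Pi f,\qquad[f]_s=\sup_{j<0}2^{js}\|\Delta_jf\|+\|f^\perp\|_Y.
\]
The function $\Pi f$ is a combination of five fixed Schwartz functions of $v$, with coefficients whose spectrum lies in the unit ball. Derivatives and weights are thus harmless on $\Pi f$. In particular, since $\CL\Pi=0$,
\begin{equation}\label{Pi}
\|\Pi f\|_{Y_+}\lesssim\|f\|_-,\qquad\|(A-R)\Pi f\|_{Y_-}\lesssim\sum_{j<0}2^j\|\Delta_jf\|.
\end{equation}
From $f^\perp=\IP f+\Delta_0\bP f$ we get $[f]_s\lesssim\|f\|_{\CE^{s,N}}$ for $-\frac32\leq s\leq1$. Conversely, $Y$ embeds in $\CE^{1/2,N}$ and $\CE^{1,N}$. For $\Pi f$, which has finitely many coefficients, the supremum over $j$ and the integral in $v$ may be taken in either order, up to a constant. Hence
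\begin{equation}\label{norms}
\|\wv f\|_{L^\infty_xL^2_v}\lesssim\|f\|_{\CE^{1,N}}\lesssim\sum_{j<0}2^j\|\Delta_jf\|+\|f^\perp\|_Y\lesssim[f]_{1/2}\sim\|f\|_{\CE^{1/2,N}}.
\end{equation}

\subsection{Basic estimates of the collision operator}
We take the following classical facts from \cite[Chapters 3 and 7]{CIP}. The measure $B\dd\omega\dd v_*\dd v$ is invariant under $(v,v_*)\mapsto(v',v'_*)$. The operator $\CL$ is symmetric with kernel $\mathcal N$. Finally,
\begin{equation}\label{coerc}
\bP\Gamma(h,g)=0,\qquad\langle\CL g,g\rangle\geq c|\IP g|_+^2.
\end{equation}
The operator $\Gamma(h,g)$ is the symmetrization of $\Gg(h,g)-h\,\nu[g]$, where
\[
\Gg(h,g)=\iint B\sqrt{M(v_*)}\,h(v')g(v'_*)\dd\omega\dd v_*,\qquad
\nu[g]=\iint B\sqrt{M(v_*)}\,g(v_*)\dd\omega\dd v_*.
\]
Thus $\CL=\nu-\CK$, with $\CK g=\Gg(g,\sqrt M)+\Gg(\sqrt M,g)-\sqrt M\,\nu[g]$.

\begin{lem}\label{coll}
For functions $h,g$ of $v$,
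\begin{gather}
|\Gg(h,g)|_-\lesssim|h|_2|g|_2,\qquad|\nu[g](v)|\lesssim\nu(v)|g|_2,\label{gain}\\
|\partial_v^\beta\Gamma(h,g)|_-\lesssim\sum_{\beta_1+\beta_2\leq\beta}\big(|\partial_v^{\beta_1}h|_2|\partial_v^{\beta_2}g|_++|\partial_v^{\beta_1}h|_+|\partial_v^{\beta_2}g|_2\big),\label{Gder}\\
|\wv\Gamma(h,g)|_-\lesssim|\wv h|_2|\wv g|_++|\wv h|_+|\wv g|_2.\label{Gwt}
\end{gather}
Moreover, $\CK:Y\to Y_-$ is bounded, and every $Z\in\CZ$ of positive rank satisfies
\begin{equation}\label{rank}
\big(Z\CL w+[Z,v\cdot\nabla_x]w,Zw\big)\geq c\|Zw\|_+^2-C\sum_{\rk Z'<\rk Z}\|Z'w\|_+^2.
\end{equation}
\end{lem}

\begin{proof}
We prove \eqref{gain} with $\sqrt M$ replaced by any $\mu$ such that $|\mu|\lesssim M^{1/4}$. The second bound is the Cauchy--Schwarz inequality. For the first, Cauchy--Schwarz and the invariance of the measure give
\[
|\Gg(h,g)|_-^2\lesssim\iint h(v)^2g(v_*)^2\Big(\int_{\mathbb S^2}B\,|\mu(v'_*)|\dd\omega\Big)\dd v_*\dd v.
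\]
The map $\omega\mapsto v'_*$ sends $B\dd\omega$ to $r^{-1}$ times the surface measure of a sphere of radius $r=|v-v_*|/2$. The integral of $M^{1/4}$ over any such sphere is $O(\min\{r^2,1\})$. So the inner integral is bounded.

After the substitution $v_*=v+u$, the kernel $B$ no longer depends on $v$, and $v_*,v',v'_*$ are translates of $v$. Hence $\partial_v^\beta$ is distributed over $\sqrt M$, $h$ and $g$ by the Leibniz rule, and \eqref{Gder} follows. The inequality $\wv\leq\langle v'\rangle\langle v'_*\rangle$ gives \eqref{Gwt}. The same two arguments give $|\partial_v^\beta\CK g|_-\lesssim\sum_{\beta'\leq\beta}|\partial_v^{\beta'}g|_2$ and $|\wv\CK g|_-\lesssim|\wv g|_2$, so $\CK:Y\to Y_-$ is bounded.

Let $Z=\partial_x^\alpha\partial_v^\beta$ with $\beta\neq0$. By the Leibniz rule, $\|[Z,\CL]w\|_-$ and $\|[Z,v\cdot\nabla_x]w\|_-$ are bounded by terms $\|Z'w\|_+$ of lower rank. Integration by parts gives $\|\bP Zw\|_+\lesssim\|\partial_x^\alpha w\|$. Thus \eqref{rank} follows from \eqref{coerc}. If $Z=\wv\partial_x^\alpha$, the left side of \eqref{rank} is at least $\|Zw\|_+^2-C\|Zw\|\|Zw\|_+$, and we use $\|Zw\|\leq\epsilon\|Zw\|_++C_\epsilon\|\partial_x^\alpha w\|$.
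\end{proof}

\subsection{The linear equation}
Let $\CD=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$. On a bounded time interval, if $u\in L^2_t(L^2_+)$ and $\CD u\in L^2_t(L^2_-)$, then
\begin{equation}\label{id}
u\in\mathcal C_t(L^2_{x,v}),\qquad\ddt\|u\|^2=2(\CD u,u).
\end{equation}
To see this, compose $u$ with the flow of the Lipschitz field $(v,E)$. The flow preserves measure, changes $\nu$ by bounded factors, and turns $\CD$ into $\partial_t$.

We shall work with the problem
\begin{equation}\label{lin}
\partial_tf+Af=Rf+S,\qquad f(0)=f_0.
\end{equation}
Applying $Z\in\CZ$ gives
\begin{equation}\label{Zeq}
\CD Zf+Z\CL f+[Z,v\cdot\nabla_x]f=ZS+R_Zf,\qquad R_Zf=\tfrac12Z(E\cdot vf)-[Z,E\cdot\nabla_v]f.
\end{equation}
By \eqref{prod} and $\|\wv u\|_-\sim\|u\|_+$,
\begin{equation}\label{RZ}
\|R_Zf\|_-\lesssim\delta_0\|f\|_{Y_+}.
\end{equation}
Here the second rule in \eqref{prod} is used for $\wv\partial_x^\alpha(E\cdot vf)$, and the first, with $k+l\geq N-1$, for all other terms.

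\begin{lem}\label{solv}
If $[f_0]_{1/2}<\infty$ and $S\in L^2_{\rm loc}([0,\infty);Y_-)$, then \eqref{lin} has a unique solution with $f-\Pi f_0\in\mathcal C([0,\infty);Y)\cap L^2_{\rm loc}([0,\infty);Y_+)$.
\end{lem}

\begin{proof}
By \eqref{Pi} we may subtract $\Pi f_0$ and assume $f_0\in Y$. First replace $\CL$ by $\nu$. For smooth $E$ and smooth compactly supported $f_0,S$, the method of characteristics gives a smooth solution with compact support in $(x,v)$. By \eqref{Zeq} and \eqref{RZ},
\[
\ddt\|f\|_Y^2+\|f\|_{Y_+}^2\lesssim\|f\|_Y^2+\|S\|_{Y_-}^2.
\]
For general $E,f_0,S$, approximate and take a weak limit. Continuity in $Y$ and uniqueness follow from \eqref{id}. Finally, restore the term $\CK f$ by Picard iteration. The iteration converges on every bounded interval, because successive differences satisfy $\|d_{k+1}(t)\|_Y^2+\int_0^t\|d_{k+1}\|_{Y_+}^2\leq C\int_0^t\|d_k\|_Y^2$ there. The same inequality gives uniqueness.
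\end{proof}

\begin{lem}\label{hypo}
There is a symmetric operator $\CH$, bounded on $L^2_{x,v}$ and on $L^2_+$, with $(\CH u,u)\sim\|u\|^2$ and the following property. If $u\in L^2_t(L^2_+)$ and $\CD u+\CL u=S\in L^2_t(L^2_-)$, then
\begin{equation}\label{H}
\ddt(\CH u,u)+c\|\IP u\|_+^2+c\big\|\nabla_x(1-\Delta_x)^{-\frac12}\bP u\big\|^2\leq2(S,\CH u)+C\|E\|_{L^\infty}\|u\|^2.
\end{equation}
In particular, there is $c_*>0$ such that if $u=\Delta_ju$ with $j<0$ and $\partial_tu+Au=S$, then
\begin{equation}\label{heat}
\|u(t)\|\lesssim e^{-c_*4^jt}\|u(0)\|+\int_0^te^{-c_*4^j(t-\tau)}\|S(\tau)\|\dd\tau.
\end{equation}
\end{lem}

\begin{proof}
Let $V=v\cdot\xi/|\xi|$, and let $\bP_0$ be the orthogonal projection onto the span of $\sqrt M$. For $p$ in the complexification of $\mathcal N$,
\[
\langle[\bP,V]Vp,p\rangle=|\IP Vp|_2^2,\qquad\langle[\bP_0,V]V\sqrt M,\sqrt M\rangle=1.
\]
The first form vanishes only if $Vp\in\mathcal N$. Comparing cubic and quadratic terms, this forces $p$ to be a multiple of $\sqrt M$. So for small $\eta>0$, the skew-adjoint operator $\Lambda=[\bP+\eta\bP_0,V]$ satisfies $\re\langle\Lambda Vp,p\rangle\geq c|p|_2^2$ on $\mathcal N$. By rotation invariance, $\eta$ and $c$ do not depend on $\xi$. Note that $\Lambda$ has finite rank, with a kernel in the Schwartz class.

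Let $\theta=|\xi|/(1+|\xi|^2)$, and let $\CH$ have symbol $1-i\kappa\theta\Lambda$, with $\kappa>0$ small. Differentiate $\frac12(\CH u,u)$, using \eqref{id} for the identity part and the Fourier transform for the finite-rank part. The source contributes $(S,\CH u)$. The force contributes $O(\|E\|_{L^\infty}\|u\|^2)$, since $\Lambda\nabla_v$ is bounded. What remains is minus the integral in $\xi$ of
\[
\langle\CL\hat u,\hat u\rangle+\kappa\theta|\xi|\re\langle\Lambda V\hat u,\hat u\rangle-\kappa\theta\re\langle i\Lambda\CL\hat u,\hat u\rangle.
\]
With $a=|\bP\hat u|_2$ and $b=|\IP\hat u|_+$, this is at least
\[
cb^2+\kappa\theta|\xi|(ca^2-Cb^2)-C\kappa\theta b(a+b).
\]
Since $\theta^2\leq\theta|\xi|\leq1$, a small $\kappa$ gives \eqref{H}. For \eqref{heat}, take $E=0$ and note that the dissipation in \eqref{H} is then at least $c4^j(\CH u,u)$.
\end{proof}

\section{Global well-posedness of the Cauchy problem}

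\subsection{Envelopes}
Given positive functions $m_j(t)$, $j\leq0$, $t\geq0$, put
\[
q_j=\sum_{l\leq0}k_{jl}m_l,\qquad k_{jl}=2^{\max\{j,l\}-\frac32|j-l|}.
\]
We shall see that $q_j$ bounds the $j$-th block of $\Gamma(h,g)$ when the blocks of $h$ and $g$ have sizes $2^{-l/2}$ and $m_l$. Summing two geometric series gives
\begin{equation}\label{geom}
\sum_{l\leq0}k_{jl}2^{-rl}\lesssim2^{(1-r)j},\qquad0\leq r\leq\tfrac54.
\end{equation}

\begin{defn}
The family $m=(m_j)$ is an \emph{envelope} if, for all $j\leq0$ and $t,\tau\geq0$,
\begin{gather}
m_j(\tau)\leq(1+4^j|t-\tau|)^2m_j(t),\tag{E1}\label{E1}\\
\sum_{l\leq0}2^lm_l\lesssim m_0,\qquad q_j\lesssim m_j,\tag{E2}\label{E2}\\
\int_0^te^{-c_*4^j(t-\tau)}\big(2^jq_j+2^{3j/2}m_0\big)(\tau)\dd\tau\lesssim m_j(t).\tag{E3}\label{E3}
\end{gather}
\end{defn}

By \eqref{geom} with $r=\frac12$, the constant family $\bar m_j=2^{-j/2}$ is an envelope. The constants in this section depend on $m$ only through those in \eqref{E2} and \eqref{E3}, which are absolute for all the envelopes we use.

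Let $I_t=[\max\{0,t-1\},t]$. For $j<0$, define
\[
a_j(f;t)=\|\Delta_jf\|_{L^\infty(I_t;L^2_{x,v})}+\|\Delta_jf\|_{L^2(I_t;L^2_+)},\qquad
a_0(f;t)=\|f^\perp\|_{L^\infty(I_t;Y)}+\|f^\perp\|_{L^2(I_t;Y_+)}.
\]
Let $X_m$ be the Banach space with norm
\[
\|f\|_m=\sup_{j\leq0,\ t>0}a_j(f;t)/m_j(t).
\]

We use Gr\"onwall's lemma in the following form. Let $\mu$ be a constant multiple of $m_0$ or of some $q_j$. Suppose that $0\leq y\lesssim d$ and $y'+cd\lesssim r^2$ on $[0,t_1]$, that $y(0)\lesssim\mu(0)^2$, and that $\|r\|_{L^2(I_t)}\lesssim\mu(t)$ for $t\leq t_1$. Then
\begin{equation}\label{gron}
\sup_{I_t}y+\int_{I_t}d\lesssim\mu(t)^2\qquad(t\leq t_1).
\end{equation}
Indeed, $y(t)\lesssim e^{-ct}\mu(0)^2+\sum_{0\leq k\leq t}e^{-ck}\mu(t-k)^2\lesssim\mu(t)^2$ by \eqref{E1}. One then integrates the differential inequality over $I_t$.

\subsection{The linear estimate at low and high frequencies}

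\begin{prop}\label{linear}
Let $m$ be an envelope and let $f$ be the solution in Lemma \ref{solv}. Suppose that, for some $K$ and all $j<0$ and $t>0$, we have $\|\Delta_jf_0\|\leq Km_j(0)$, $\|f_0^\perp\|_Y\leq Km_0(0)$, and
\begin{equation}\label{source}
\|S\|_{L^2(I_t;Y_-)}\leq Km_0(t),\quad
\|\Delta_jS\|_{L^2(I_t;L^2_-)}\leq Kq_j(t),\quad
\|\bP\Delta_jS(t)\|\leq K2^{3j/2}m_0(t).
\end{equation}
Then $\|f\|_m\lesssim K$.
\end{prop}

\begin{proof}
Fix $t_1<\infty$ and consider only $t\leq t_1$. Put
\[
D=\sup_{0<t\leq t_1}\frac1{m_0(t)}\sum_{j\leq0}2^ja_j(f;t),\qquad K'=K+\delta_0D.
\]
By Lemma \ref{solv}, $D$ is finite. We shall prove that
\begin{equation}\label{claim}
a_j(f;t)\lesssim K'm_j(t)\qquad(j\leq0).
\end{equation}
Then \eqref{E2} gives $D\lesssim K+\delta_0D$. For small $\delta_0$ this implies $K'\lesssim K$, and we let $t_1\to\infty$.

\smallskip
\noindent\emph{Step 1: the force.} Let $j,l<0$. Only the frequencies $|\xi|\leq2^{\max\{j,l\}+2}$ of $E$ contribute to $\Delta_jR\bP\Delta_lf$. By \eqref{Ebd} and Bernstein's inequality at the index $\min\{j,l\}$,
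\[
\|\Delta_jR\bP\Delta_lf\|\lesssim\delta_02^{3(j+l)/2}\|\Delta_lf\|.
\]
We estimate $Rf^\perp$ in $L^1_x$. Since $\bP(\frac v2-\nabla_v)$ is bounded on $L^2_v$,
\[
\|\Delta_jRf^\perp\|_-\lesssim\delta_02^{3j/2}\|f^\perp\|_{Y_+},\qquad
\|\bP\Delta_jRf^\perp\|\lesssim\delta_02^{3j/2}\|f^\perp\|.
\]
As $2^{3j/2}m_0\leq q_j$, the function $S_j=\Delta_j(Rf+S)$ therefore satisfies
\begin{equation}\label{Sj}
\|S_j\|_{L^2(I_t;L^2_-)}\lesssim K'q_j(t),\qquad\|\bP S_j(t)\|\lesssim K'2^{3j/2}m_0(t).
\end{equation}

\smallskip
\noindent\emph{Step 2: the blocks $j<0$.} We have $(\partial_t+A)\Delta_jf=S_j$. To remove the microscopic part of the source, let $z=\Delta_jz$ solve
\[
\partial_tz+Az-\bP(v\cdot\nabla_xz)=\IP S_j,\qquad z(0)=0.
\]
The operator $\bP\,v\cdot\nabla_x\Delta_j$ has norm $O(2^j)$ on $L^2_{x,v}$, so $z$ exists by the iteration in Lemma \ref{solv}. Applying $\bP$ shows that $\bP z=0$. By \eqref{id} and \eqref{coerc},
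\[
\ddt\|z\|^2+c\|z\|_+^2\lesssim\|S_j\|_-^2,
\]
and \eqref{gron} gives $\|z(t)\|\lesssim K'q_j(t)$. Now
\[
(\partial_t+A)(\Delta_jf-z)=\bP S_j-\bP(v\cdot\nabla_xz),
\]
and the right side has norm $\lesssim K'(2^{3j/2}m_0+2^jq_j)$. From \eqref{heat} and \eqref{E1}--\eqref{E3} we conclude that $\|\Delta_jf(t)\|\lesssim K'm_j(t)$. To obtain \eqref{claim}, integrate over $I_t$ the inequality
\[
\ddt\|\Delta_jf\|^2+c\|\Delta_jf\|_+^2\lesssim\|\Delta_jf\|^2+\|S_j\|_-^2,
\]
which also follows from \eqref{id} and \eqref{coerc}.

\smallskip
\noindent\emph{Step 3: the remainder.} The function $w=f^\perp$ solves $\partial_tw+Aw=Rw+\widetilde S$, where
\[
\widetilde S=S-(A-R)\Pi f-\Pi(S+Rf-v\cdot\nabla_xf).
\]
By \eqref{Pi},
\[
\|\widetilde S\|_{Y_-}\lesssim\|S\|_{Y_-}+\sum_{j<0}2^j\|\Delta_jf\|+\delta_0\|w\|.
\]
Step 2 and \eqref{E2} then give $\|\widetilde S\|_{L^2(I_t;Y_-)}\lesssim K'm_0(t)$.

We use \eqref{Zeq} and \eqref{RZ} for $w$, and write $\rho=(\|\widetilde S\|_{Y_-}+\delta_0\|w\|_{Y_+})\|w\|_{Y_+}$. If $Z$ has rank $0$, then $\Pi Zw=0$, so $\bP Zw$ has spectrum in $\{|\xi|\geq1\}$. Hence \eqref{H} gives
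\[
\ddt(\CH Zw,Zw)+c\|Zw\|_+^2\lesssim\rho.
\]
If $Z$ has positive rank, \eqref{id} and \eqref{rank} give
\[
\ddt\|Zw\|^2+c\|Zw\|_+^2\lesssim\rho+\sum_{\rk Z'<\rk Z}\|Z'w\|_+^2.
\]
Add these inequalities with weights $\epsilon^{\rk Z}$, taking first $\epsilon$ and then $\delta_0$ small. We obtain a functional $y\sim\|w\|_Y^2$ with
\[
y'+c\|w\|_{Y_+}^2\lesssim\|\widetilde S\|_{Y_-}^2.
\]
By \eqref{gron}, this proves \eqref{claim} for $j=0$.
\end{proof}

\subsection{The bilinear estimate}

\begin{prop}\label{bilinear}
Let $m$ be an envelope, $h\in X_{\bar m}$ and $g\in X_m$. Then $S=\Gamma(h,g)$ satisfies \eqref{source} with $K\lesssim\|h\|_{\bar m}\|g\|_m$.
\end{prop}

\begin{proof}
Let $\|h\|_{\bar m}=\|g\|_m=1$ and fix $t$. The third bound in \eqref{source} holds because $\bP S=0$. In each product below, the factor measured in $|\cdot|_+$ is placed in $L^2(I_t)$ and the other in $L^\infty(I_t)$.

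For the second bound, let $j<0$ and $k,l\leq0$, and note that $\Delta_0h=\Delta_0h^\perp$. Use \eqref{Gder} with $\beta=0$ and Bernstein's inequality at the lowest of the three indices:
\[
\|\Delta_j\Gamma(\Delta_kh,\Delta_lg)\|_{L^2(I_t;L^2_-)}\lesssim2^{\frac32\min\{j,k,l\}}2^{-k/2}m_l.
\]
The left side vanishes unless the two largest indices differ by at most $1$. If $|j-l|\geq2$, this forces $|k-\max\{j,l\}|\leq1$. If $|j-l|\leq1$, it forces $k\leq j+2$. In both cases the sum over $k$ is $\lesssim k_{jl}m_l$. The sum over $l$ is then $\lesssim q_j$.

For the first bound, consider $Z=\partial_x^\alpha\partial_v^\beta$. Write $h=\sum_{k\leq0}h^k$, with $h^0=h^\perp$ and $h^k=\bP\Delta_kh$ for $k<0$, and split $g$ in the same way. Then \eqref{Gder} gives
\[
\|Z\Gamma(h^k,g^l)\|_{L^2(I_t;L^2_-)}\lesssim2^{\frac32\min\{k,l\}}2^{-k/2}m_l.
\]
For $k=l=0$ this is the first rule in \eqref{prod}. Otherwise we place all derivatives of the factor with the lower index in $L^\infty_x$, by Bernstein's inequality. The sum over $k$ is $\lesssim2^lm_l$, and the sum over $l$ is $\lesssim m_0$ by \eqref{E2}.

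Finally, let $Z=\wv\partial_x^\alpha$. Measured in $L^2_v(\dot H^1\cap\dot H^{N-1})$, the $L^\infty(I_t)$ norm of $\wv g$ and the $L^2(I_t)$ norm of $\nu^{1/2}\wv g$ are $\lesssim\sum_l2^lm_l\lesssim m_0$. The same norms of $h$ are $\lesssim1$. So \eqref{Gwt} and the second rule in \eqref{prod} give $\|ZS\|_{L^2(I_t;L^2_-)}\lesssim m_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Write the solution of \eqref{lin} as $Uf_0+WS$. Propositions \ref{linear} and \ref{bilinear} show that, for every envelope $m$,
\begin{equation}\label{key}
\|W\Gamma(h,g)\|_m\lesssim\|h\|_{\bar m}\|g\|_m.
\end{equation}
By \eqref{Ebd}, the source $E\cdot v\sqrt M$ satisfies \eqref{source} for $\bar m$ with $K\lesssim\|E\|_*$. Hence
\[
\|Uf_0+W(E\cdot v\sqrt M)\|_{\bar m}\lesssim[f_0]_{1/2}+\|E\|_*.
\]
Under \eqref{small}, the contraction principle in a small ball of $X_{\bar m}$ gives a solution of
\begin{equation}\label{fix}
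f=Uf_0+W(E\cdot v\sqrt M)+W\Gamma(f,f),\qquad\|f\|_{\bar m}\lesssim[f_0]_{1/2}+\|E\|_*.
\end{equation}
The stated bound and the continuity in time follow from \eqref{norms} and Lemma \ref{solv}.

Uniqueness and positivity come from a single inequality. The function $G=\sqrt M+f$ satisfies
\[
\CD G+\sigma G=\Gg(G,G),\qquad\sigma=\nu+\nu[f]-\tfrac12E\cdot v,
\]
and $\sigma\geq\nu/2$ by \eqref{gain} and \eqref{norms}. Let $\widetilde f$ be any solution with the same datum, not necessarily small. Put $\widetilde G=\sqrt M+\widetilde f$ and $H=|G|+|\widetilde G|$. By the chain rule, both $u=|G-\widetilde G|$ and $u=\max\{-G,0\}$ satisfy
\[
\CD u+\tfrac12\nu u\leq\Gg(u,H)+\Gg(H,u)+H\nu[u].
\]
On a bounded time interval, $|H|_+$ is bounded in $(t,x)$ by \eqref{norms}. By \eqref{gain}, the right side is therefore at most $C_H|u|_2$ in the norm $|\cdot|_-$. Let $\chi=\langle\epsilon x\rangle^{-2}$, so that $\chi\in L^2(\R^3)$ and $|\CD\chi|\lesssim\epsilon\nu\chi$. Then \eqref{id} applies to $\chi u$ and gives
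\[
\ddt\|\chi u\|^2+\|\chi u\|_+^2\leq C\epsilon\|\chi u\|_+^2+2C_H\|\chi u\|\|\chi u\|_+.
\]
For small $\epsilon$, Gr\"onwall's lemma shows that $u(0)=0$ implies $u=0$. The first choice of $u$ gives uniqueness, and the second gives positivity.\qed

\section{Asymptotic stability of the Cauchy problem}

\subsection{A decaying envelope}
Fix $s_0\in[-\frac32,\frac12]$. Put $\gamma=\frac{1-s_0}2\in[\frac14,\frac54]$ and $y_j=4^j(1+t)$, and define
\begin{equation}\label{env}
m_j(t)=2^{-js_0}(1+y_j)^{-\gamma}\big((1+y_j)^{-1/8}+2^{j/2}\big).
\end{equation}
The first summand dominates the heat flow of a datum in $\dot B^{s_0}_{2,\infty}$. For $y_j\geq1$, the second is comparable to the steady profile $2^{-j/2}$ with amplitude $(1+t)^{-\gamma}$. It accounts for the response to the force term. Clearly $m_j(0)\sim2^{-js_0}$, $m_0\sim(1+t)^{-\gamma}$ and $m_j\leq2\bar m_j$. For $s_0\leq s\leq1$, since $0\leq\frac{s-s_0}2\leq\gamma$,
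\begin{equation}\label{pt}
2^{js}m_j\leq(1+t)^{-\frac{s-s_0}2}\Big(\min\big\{y_j^{(s-s_0)/2},y_j^{-1/8}\big\}+2^{j/2}\Big).
\end{equation}
Summing over $j$ gives
\begin{equation}\label{sum}
\sum_{j\leq0}2^{js}m_j\lesssim\frac1{s-s_0}(1+t)^{-\frac{s-s_0}2},\qquad s_0<s\leq1.
\end{equation}

\begin{lem}\label{isenv}
The family \eqref{env} is an envelope, with constants independent of $s_0$.
\end{lem}

\begin{proof}
Condition \eqref{E1} holds because $\gamma+\frac18\leq2$. The first part of \eqref{E2} is \eqref{sum} with $s=1$. Write $b_j=2^jq_j+2^{3j/2}m_0$ for the function in \eqref{E3}.

Suppose that $y_j\geq1$. For every $l$,
\[
m_l\leq(1+t)^{-\gamma}\big(2^{-5l/4}(1+t)^{-1/8}+2^{-l/2}\big),
\]
and the two sides are comparable for $l=j$. By \eqref{geom}, $q_j\lesssim2^jm_j$ and $b_j\lesssim4^jm_j$.

Suppose that $y_j<1$. Then $m_l\lesssim2^{(j-l)s_0}m_j$ for every $l$. Since $-\frac32\leq s_0\leq\frac12$, this gives $k_{jl}m_l\lesssim2^lm_j$, and so $q_j\lesssim m_j$. This completes \eqref{E2}. Next, use \eqref{pt} and \eqref{geom} with $s=r=\max\{s_0,0\}$, and recall that $m_0\sim(1+t)^{-\gamma}$:
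\[
2^jq_j\lesssim2^{-js_0}4^jy_j^{-\frac{r-s_0}2},\qquad
2^{3j/2}m_0\sim2^{-js_0}y_j^{\frac34+\frac{s_0}2}(1+t)^{-\frac54}.
\]
Hence $b_j\lesssim m_j(0)\big(4^jy_j^{-3/4}+(1+t)^{-5/4}\big)$. The last factor has a bounded integral over $\{t:y_j<1\}$.

Combining the two cases, the integral in \eqref{E3} is
\[
\lesssim e^{-c_*4^jt}m_j(0)+\int_0^t4^je^{-c_*4^j(t-\tau)}m_j(\tau)\dd\tau,
\]
and this is $\lesssim m_j(t)$ by \eqref{E1}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Let $m$ be given by \eqref{env}. Subtracting the two equations \eqref{fix} and using the symmetry of $\Gamma$, we find
\[
g=Ug(0)+\Phi g,\qquad\Phi=W\Gamma(f^{(1)}+f^{(2)},\,\cdot\,).
\]
By \eqref{key} and Lemma \ref{isenv}, $\Phi$ has norm at most $\frac12$ on both $X_{\bar m}$ and $X_m\subset X_{\bar m}$, for a $\delta_0$ that does not depend on $s_0$. So $g=\sum_{k\geq0}\Phi^kUg(0)$, and Proposition \ref{linear} gives
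\begin{equation}\label{gm}
\|g\|_m\leq2\|Ug(0)\|_m\lesssim[g(0)]_{s_0}\lesssim\|g(0)\|_{\CE^{s_0,N}}.
\end{equation}
For $s\leq1$ we have $\|g(t)\|_{L^2_v(\dot H^s)}\lesssim\|g\|_m\sum_j2^{js}m_j(t)$. By \eqref{norms}, also $\|g(t)\|_{\CE^{1,N}}\lesssim\|g\|_m\sum_j2^jm_j(t)$. Both estimates now follow from \eqref{sum}.\qed

\begin{rem}\label{endpoint}
This remark is not needed for Theorem \ref{T3}. At $s=s_0$, \eqref{gm} bounds $[g(t)]_{s_0}$ uniformly in time. For $s_0>-\frac32$, \cite[Theorem 1.2]{DN} states this bound in $L^2_v(\dot B^{s_0}_{2,\infty})$, with the supremum over $j$ inside the velocity integral. To recover that form, let
\[
\phi(t,v)=\max_{-J\leq j<0}2^{js_0}\|\Delta_jg(t,\cdot,v)\|_{L^2_x}.
\]
Apply Duhamel's formula at fixed $v$ to $(\partial_t+v\cdot\nabla_x+\nu)\Delta_jg=\CK\Delta_jg+S_j$. By \eqref{Sj} and Cauchy--Schwarz in time, the sources contribute $\lesssim\|g(0)\|_{\CE^{s_0,N}}\sum_j2^{js_0}q_j$ to $|\phi|_2$. This sum is bounded because $|s_0|<\frac32$. The kernel $k$ of $\CK$ is symmetric, and $\sup_v\int(|k|+k^2)\dd v_*<\infty$ by Grad's estimates \cite[Chapter 7]{CIP}. For $|v|\leq\lambda$, use $\|\CK\Delta_jg(\cdot,v)\|_{L^2_x}\lesssim\|\Delta_jg\|$ and \eqref{gm}. For $|v|>\lambda$, use Schur's test and $\nu\gtrsim\lambda$. The result is
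\[
|\phi(t)|_2\leq C_{\lambda,s_0}\|g(0)\|_{\CE^{s_0,N}}+C\lambda^{-1}\sup_{\tau\leq t}|\phi(\tau)|_2.
\]
Take $\lambda$ large and let $J\to\infty$. The block $\Delta_0g$ is controlled by $\|g^\perp\|_Y$.
\end{rem}

\section{Time-periodic solutions and their stability}

\begin{proof}[Proof of Theorem \ref{T3}]
We follow Serrin \cite{S}, as in \cite{DN}. Let $f_*$ be the solution with $f_*(0)=0$, so that $\|f_*(t)\|_{\CE^{1/2,N}}\leq C_0\delta$. Since $E$ is $T$-periodic, $f_*(\cdot+kT)$ is the solution with datum $f_*(kT)$ for every integer $k\geq0$. If $(C_0+1)\delta\leq\delta_0$, Theorem \ref{T2} with $s_0=\frac12$ gives
\[
\sup_{k\geq0}\|f_*(t+kT)-f_*(t)\|_{\CE^{1,N}}\lesssim\delta(1+t)^{-1/4}.
\]
Hence $f_T(t)=\lim_{k\to\infty}f_*(t+kT)$ exists in $\CE^{1,N}$, locally uniformly for $t\in\R$. It is $T$-periodic, and $M+\sqrt Mf_T\geq0$. By \eqref{norms} and \eqref{gain} we can pass to the limit in \eqref{eq}. Each dyadic block converges in $L^2_{x,v}$ and the remainders converge in $Y$, so $[f_T(t)]_{1/2}\lesssim\delta$. Thus $\|f_T(t)\|_{\CE^{1/2,N}}\leq C_2\delta$ for some $C_2\geq2C_0$ depending only on $N$.

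Now decrease $\delta$ so that, for every datum of size at most $C_2\delta$ in $\CE^{1/2,N}$, condition \eqref{small} holds with each $n\in\{3,\dots,N\}$ in place of $N$. By Theorem \ref{T1}, $f_T$ is the solution with datum $f_T(0)$, so it is continuous. If $\widetilde f_T$ is another $T$-periodic solution with the same bound, Theorem \ref{T2} with $s_0=\frac12$ shows that $f_T-\widetilde f_T\to0$ in $\CE^{1,N}$ as $t\to\infty$. Being periodic, the difference vanishes.

The existence, uniqueness, bound and positivity of $f$ are given by Theorem \ref{T1}. Finally, $L^p\hookrightarrow\dot B^{s_0}_{2,\infty}$ by the Hausdorff--Young and H\"older inequalities. Theorem \ref{T2}, applied to $f$ and $f_T$ with $n$ in place of $N$, gives \eqref{decay}.
\end{proof}

\end{document}
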